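\documentclass{article}
\usepackage{amssymb,amsmath,bm}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{titlepage}
\noindent{\large
\textbf{On the least possible non-parallelism of spin and magnetic moment of proton}}
\vspace{2\baselineskip}
\begin{abstract}
\noindent The non-parallelism of the spin and the magnetic moment of the proton is
known for the SU(6) wave-function. It is shown here to follow from the measured
moment for every wave-function of the additive quark model, with any number of
quarks, antiquarks and gluons and any orbital motion. For the usual constituent
masses the angle exceeds $11^\circ$. More generally, let the constituents of a
spin-1/2 particle have $k$ distinct gyromagnetic ratios, the nearest of which
differs from that of the particle by $\delta$. Over all such systems the infimum of
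the variance of the magnetic moment is asymptotic to $\delta^2/(2\ln k)$ for large
$k$. The proof identifies the eigenvalues of the relevant operator with capacities
of plane sets.
\end{abstract}
\end{titlepage}

\noindent In a nonrelativistic quark model every spin and every orbital angular
momentum enters the magnetic moment with a fixed gyromagnetic ratio. This is $Q/m$
for the spin of a quark or antiquark of charge $Q$ and mass $m$, $Q/2m$ for its
orbital motion about a fixed origin, and zero for gluons. Collecting the terms with
equal ratios gives ($\hbar=1$)
\begin{equation}\label{model}
\mathbf{J}=\sum_{a=1}^k\mathbf{J}_a,\qquad
\bm{\mu}=\sum_{a=1}^k\gamma_a\mathbf{J}_a ,
\end{equation}
where the $\gamma_a$ are distinct real numbers and the $\mathbf{J}_a$ are mutually
commuting angular momenta of unrestricted size. The form (\ref{model}) leaves out
exchange currents, recoil and relativistic corrections. Nothing is assumed about
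the Hamiltonian. For a normalized state with $J=J_z=\frac12$ define
\begin{equation}
\gamma=2\langle\mu_z\rangle,\qquad
\sigma^2=\langle\mu_z^2\rangle-\langle\mu_z\rangle^2,\qquad
\delta=\min_a|\gamma-\gamma_a| .
\end{equation}
Thus $\sigma^2$ is the sum of the squared transition moments to all other states.
A tensor of rank two has zero mean in a spin-1/2 state, so for every real $\lambda$
\begin{equation}\label{basic}
\tfrac13\big\langle(\bm{\mu}-\lambda\mathbf{J})^2\big\rangle
=\sigma^2+\tfrac14(\gamma-\lambda)^2 .
\end{equation}
Hence $\bm{\mu}=\gamma\mathbf{J}$ holds on the state exactly when $\sigma=0$. The
angle between the two vectors, defined by
$\cos^2\theta=\langle\bm{\mu}\cdot\mathbf{J}\rangle^2/
(\langle\bm{\mu}^2\rangle\langle\mathbf{J}^2\rangle)$, obeys
$\tan\theta=2\sigma/|\gamma|$.

Fatollahi \cite{fat} pointed out that $\sigma\neq0$ for three quark spins in the
SU(6) state, and the point is developed in \cite{fsk}. In that state the only
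transition is to the $\Delta^+$, and the transition moment of B\'eg, Lee and Pais
\cite{blp} gives $\theta\simeq43^\circ$. Commutators of magnetic moments were used in
\cite{lee,dgm} to obtain sum rules, saturated by a few states. Recently Uji
\cite{uji} expressed the fluctuations of the parts of $J_z$ through parton
distributions, and bounded an orbital variance by means of a spin-orbit correlation.
These results need a wave-function, a truncation, or further matrix elements as
input. Unequal ratios $\gamma_a$ are not enough by themselves: if one $\mathbf{J}_a$
has spin 1/2 and the others have spin zero, then $\sigma=0$.

The purpose of this note is to bound $\sigma$ from the gyromagnetic ratios alone. We
know of no earlier bound of this kind that covers all states. Two statements are
proved.

\medskip\noindent
(A) \textit{For every spin-1/2 state, every real $\lambda$ and every $h>0$,}
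\begin{equation}\label{A}
\sigma^2+\frac{(\gamma-\lambda)^2}{4}\;\geq\;
\frac{h^2}{2}\Big[1-\Big(1+\frac{3\pi}{8}B\Big)^{-2/3}\Big],\qquad
B=\prod_{a=1}^k\tanh^2\frac{\pi(\lambda-\gamma_a)}{4h}.
\end{equation}
\textit{In particular, if $\delta>0$, then $\sigma$ has a positive lower bound that
is independent of the number of constituents and of their angular momenta.}

\medskip\noindent
(B) \textit{Let $\kappa_k$ be the infimum of $\sigma^2/\delta^2$ over all systems
(\ref{model}) with at most $k$ ratios and all their spin-1/2 states with
$\delta>0$. Then}
\begin{equation}\label{B}
\kappa_k=\frac{1+o(1)}{2\ln k},\qquad k\to\infty .
\end{equation}

\medskip
For the proton take $m_{\rm u}=m_{\rm d}=m=M_{\rm p}/2.793\simeq336$~MeV and
$m_{\rm s}=3m/2$. In units of $e/6m$ the measured moment is $\gamma=6$, and the
ratios of all light quarks, antiquarks and gluons are
\begin{equation}\label{list}
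0,\quad\pm\tfrac23,\quad\pm1,\quad\pm\tfrac43,\quad\pm2,\quad\pm4 .
\end{equation}
Choose $\lambda=13/2$ and $h=2$. The factor of $B$ with $\gamma_a=4$ exceeds
$0.568$, and the product of the other ten exceeds $0.708$. So $B>0.40$, and
(\ref{A}) gives $\sigma^2>0.39$. In terms of the nuclear magneton,
\begin{equation}\label{number}
\sigma>0.58\,\mu_N,\qquad\theta>11^\circ ,
\end{equation}
whatever the wave-function may be.

The first step of the proof turns (\ref{basic}) into a problem in the complex plane.
The $\mathbf{J}_a^2$ commute with $\bm{\mu}$ and $\mathbf{J}$, so the Hilbert space
is a direct sum of tensor products of spins $j_1,\dots,j_k$. Color and the Pauli
principle only restrict which products occur. It is therefore enough to bound the
eigenvalues of $(\bm{\mu}-\lambda\mathbf{J})^2$ on the spin-1/2 states of one such
product. We may assume that $\lambda$ is none of the $\gamma_a$, since otherwise
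$B=0$. Add an auxiliary spin $\mathbf{J}_0$ with $j_0=\frac12$, and put
\begin{equation}
z_0=\lambda,\qquad z_a=\gamma_a\quad(a\geq1),\qquad
\mathbf{S}(x)=\sum_{a=0}^k\frac{\mathbf{J}_a}{x-z_a}.
\end{equation}
The doublets of the original system correspond to the singlets of the enlarged one,
and on these singlets
\begin{equation}\label{inf}
\mathbf{S}(x)^2=(\bm{\mu}-\lambda\mathbf{J})^2\,x^{-4}+O(x^{-5}),\qquad x\to\infty .
\end{equation}
The operators $\mathbf{S}(x)^2$ are Hermitian for real $x$, and they form the
commuting family of the Gaudin model \cite{gaudin}. We use the following case of a
theorem of Mukhin, Tarasov and Varchenko \cite{mtv}, proved for generic $z_a$ in
\cite{sv}. \textit{The joint eigenvalues of $\mathbf{S}(x)^2$ on the singlets are
exactly the functions}
\begin{equation}\label{schw}
T(x)=-\frac12\Big[\frac{f'''}{f'}-\frac32\Big(\frac{f''}{f'}\Big)^2\Big],
\end{equation}
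\textit{where $f$ is rational, has a critical point of multiplicity $2j_a$ at each
$z_a$, and has no other critical point on the sphere.} In the language of
\cite{mtv}, $f$ is the ratio of two polynomials spanning the kernel of the
$\mathfrak{gl}_2$ differential operator, whose normal form is $\partial_x^2-T$. The
only poles of $T$ are at the $z_a$, with leading terms $j_a(j_a+1)/(x-z_a)^2$.

Since $T$ is real, $f$ can be taken real. After a real M\"obius transformation,
\begin{equation}\label{c}
f(x)=x+\frac{c}{x}+O(x^{-2}),\qquad T(x)=\frac{3c}{x^4}+O(x^{-5}).
\end{equation}
All critical values of $f$ are real or infinite. The branch $\phi$ of $f^{-1}$ at
infinity therefore extends to a conformal map of the upper half-plane $\mathbb{H}$
onto a domain $D\subset\mathbb{H}$. This domain is bounded by real intervals and by
finitely many analytic arcs with ends among the $z_a$. The number $c$ is the
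half-plane capacity of $\mathbb{H}\setminus D$. By (\ref{inf}) and (\ref{c}),
\textit{the eigenvalues of $\frac13(\bm{\mu}-\lambda\mathbf{J})^2$ on spin-1/2
states are exactly these capacities.} The arcs belong to the nets of Eremenko and
Gabrielov \cite{eg}, which were studied by Loewner's method in \cite{pw,abkm}. The
link between capacity and the Schwarzian derivative is standard \cite{lawler}.

Three estimates on $f$ will be needed. Write $x=\xi+iy$. Cutting along the boundary
arcs of $D$ one after another gives Loewner's equation \cite[ch.~4]{lawler},
\begin{equation}
\partial_\tau f_\tau=\frac1{Z_\tau},\qquad Z_\tau=f_\tau(x)-\beta(\tau),\qquad
f_0=x,\quad f_c=f ,
\end{equation}
for $x\in D$, with $\beta$ real and piecewise continuous. Put $V_\tau=\im f_\tau$.
Then $\partial_\tau V_\tau=-V_\tau/|Z_\tau|^2$ and
$\partial_\tau\ln|f_\tau'|\leq|Z_\tau|^{-2}$. Integrating these relations, and using
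the chain rule for (\ref{schw}), one finds
\begin{equation}\label{loew}
y^2-2\tau\leq V_\tau^2\leq y^2,\qquad|f_\tau'|\leq\frac{y}{V_\tau},\qquad
T=3\int_0^c\frac{f_\tau'^{\,2}}{Z_\tau^4}\,d\tau .
\end{equation}
In particular $D$ contains all points with $y>\sqrt{2c}$. Taking $V_\tau$ as the
integration variable and using $|Z_\tau|\geq V_\tau$ gives the first estimate,
\begin{equation}\label{point}
|T|\leq3y^2\int_V^y\frac{dv}{v^5}
=\frac{3(y^2-V^2)(y^2+V^2)}{4y^2V^4}\leq\frac{3c}{V^4},\qquad V=\im f(x).
\end{equation}

For the second, let $h>\sqrt{2c}$ and $v=\sqrt{h^2-2\tau}$. The map $Z_\tau$ sends
$y>h$ into $\im Z>v$. In the latter half-plane the subharmonic function $|Z|^{-4}$
is at most the Poisson integral $H$ of its boundary values. The function
$H\circ Z_\tau$ is positive, bounded and harmonic in $y>h$, so its integral along
$y=h$ equals
\[
\lim_{y\to\infty}\pi y\,H\big(Z_\tau(iy)\big)
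=\int\frac{d\xi}{(\xi^2+v^2)^2}=\frac{\pi}{2v^3}.
\]
Together with (\ref{loew}) this yields
\begin{equation}\label{line}
\int|T(\xi+ih)|\,d\xi\leq\frac{3\pi h^2}{2}\int_0^c\frac{d\tau}{(h^2-2\tau)^{5/2}}
=\frac{\pi}{2h}\Big[\Big(1-\frac{2c}{h^2}\Big)^{-3/2}-1\Big].
\end{equation}

The third is a form of the area theorem. Let $P(w)=\phi(w)-w=-c/w+\cdots$. Its
imaginary part is non-negative and, by Cauchy's theorem, has integral $\pi c$ along
each line $\im w=\eta\geq0$. Let $K_\eta$ be the region between the line $y=\eta$
and the curve $\phi(\mathbb{R}+i\eta)$. Green's formula gives
\begin{equation}\label{area}
\operatorname{area}K_\eta=\int\im P\;d(\re w+\re P)
=\pi c-\iint_{\im w>\eta}|P'|^2 .
\end{equation}

Statement (A) now follows from one contour integral. The function
\begin{equation}
b_a(x)=\tanh\frac{\pi(x-z_a)}{4h}
\end{equation}
is holomorphic in the strip $|y|\leq h$ and has modulus one on its edges. The product
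$T\,b_0\prod_{a\geq1}b_a^2$ decays at infinity. Its only pole in the strip is at
$z_0$, with residue $\frac34\cdot\frac{\pi}{4h}B$. If $2c<h^2$, the residue theorem
and (\ref{line}) give
\begin{equation}
\frac{3\pi}{8}B\leq\Big(1-\frac{2c}{h^2}\Big)^{-3/2}-1 ,
\end{equation}
so $c$ is at least the right-hand side of (\ref{A}). If $2c\geq h^2$ the same is
obvious. By (\ref{basic}) the left-hand side of (\ref{A}) is an average of
eigenvalues $c$, and (A) is proved.

Next comes the lower bound in (B). From here on, $C$ and the constants implied by
$O(\cdot)$ are absolute. Take $\lambda=\gamma$ and any eigenvalue $c$, which is
positive by (A). Shift and rescale $x$ so that $z_0=0$ and the capacity is one. The
other poles then satisfy $|z_a|\geq d$, where $d=\delta/\sqrt c$. It suffices to
show that
\begin{equation}\label{goal}
d\leq\sqrt{2\ln k}+O(\ln\ln k),
\end{equation}
and we may suppose that $d$ is large. Fix $h=5$ and set
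\begin{equation}
F=T\,b_0^2,\qquad u=1+\ln|F/F(0)|,\qquad F(0)=\tfrac34(\pi/20)^2 .
\end{equation}
The function $u$ is subharmonic for $|\xi|<d$, $|y|<5$, and $u(0)=1$. On $|y|=5$,
(\ref{loew}) and (\ref{point}) give $|F|\leq3/23^2<F(0)/\mathrm{e}$, so $u<0$ there.
The maximum principle for $F\prod_{a\geq1}b_a^2$ in the whole strip then shows that
\begin{equation}\label{Ck}
u\leq-2\sum_{a\geq1}\ln|b_a|\leq Ck\qquad\text{for }|\xi|\leq d-1 .
\end{equation}

On the other hand, $u$ must become large close to the origin. Define $R=O(\ln d)$ by
$\cosh(\pi R/20)=\sqrt2\,d$. Suppose that $u<d$ on both segments $\xi=\pm R$. Then
$u$ lies strictly below the harmonic function $\cosh(\pi\xi/20)\cos(\pi y/20)$ on
the boundary of the rectangle between them, which contradicts $u(0)=1$. So
$u(x_1)\geq d$ at some point with $|\re x_1|=R$.

Define $\eta$ by $3/\eta^4=F(0)\,\mathrm{e}^{d/2-1}$, and consider the channel between the
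curve $\phi(\mathbb{R}+i\eta)$ and its mirror image in the real axis. By
(\ref{loew}) it lies in $|y|<5$. By (\ref{point}), $u\leq d/2$ on its boundary and in
the rest of the strip, so it contains $x_1$. Cut the channel at $|\xi|=d-1$, and let
$\Omega$ be the component containing $x_1$. This is a Jordan domain, of area at most
$2\pi+4\eta d$ by (\ref{area}).

We use the Ahlfors--Beurling estimate \cite[ch.~IV]{gm}. In a Jordan domain whose
vertical sections have length $\vartheta(\xi)$, the harmonic measure at a point of
the boundary on or beyond a vertical line is at most
$C\exp(-\pi\int d\xi/\vartheta)$, the integral running from the point to the line.
For either end of $\Omega$ the range has length at least $L=d-1-R$. The
Cauchy--Schwarz inequality gives
$\int d\xi/\vartheta\geq L^2/\operatorname{area}\Omega$. With (\ref{Ck}),
\begin{equation}
\frac d2\leq u(x_1)-\frac d2\leq Ck\exp\Big(-\frac{\pi L^2}{2\pi+4\eta d}\Big).
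\end{equation}
Since $\eta=O(\mathrm{e}^{-d/8})$, this implies $L^2\leq2\ln k+O(1)$, which proves
(\ref{goal}).

To show that the constant in (\ref{B}) cannot be raised, we construct $f$ from its
Riemann surface. The construction is a finite version of Nevanlinna's logarithmic
ends \cite{nev}. Put
\begin{equation}
w_j=\ln(j+1),\quad\Lambda=w_k,\quad I_j=(w_{j-1},w_j),\quad
\zeta_j=\log\frac{w-w_{j-1}}{w_j-w}.
\end{equation}
The lengths $\ell_j$ of the intervals $I_1,\dots,I_k$ satisfy
$1\leq\ell_j/\ell_{j+1}\leq2$ and $\sum\ell_j^2=O(1)$. The coordinate $\zeta_j$ maps
the $w$ half-plane $\mathbb{H}$ onto $0<\im\zeta_j<\pi$, and $I_j$ onto the real
line. Glue to $\mathbb{H}$ along each $I_j$ the strip
\[
S_j=\{-\pi n_j<\im\zeta_j\leq0\},\qquad n_1=1,\quad
n_2=\dots=n_k>\mathrm{e}^{\pi(k+1)},
\]
with integers $n_j$. The result is a disc $\Sigma$ on which $w$ is meromorphic and
has real boundary values. It has corners at $w_0,\dots,w_k$, with angles
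$\pi(1+n_j+n_{j+1})$, where $n_0=n_{k+1}=0$.

Map $\Sigma$ conformally onto the upper $x$ half-plane, with $x=w+O(1/w)$ at the
infinity of $\mathbb{H}$. By reflection, $w=f(x)$ is a real rational function of the
form (\ref{c}). Its critical points are the images $z_0<\dots<z_k$ of the corners,
and $z_0$ is simple. The theorem quoted above therefore supplies a spin-1/2 state of
$k$ spins, with ratios $z_1,\dots,z_k$, for which
$\sigma^2+\frac14(\gamma-z_0)^2=c$. For this state $\sigma^2\leq c$ and
$\delta\geq z_1-z_0-2\sqrt c$. So (B) will follow from
\begin{equation}\label{two}
c\leq\tfrac12\Lambda+O(1),\qquad z_1-z_0\geq\Lambda-O(\Lambda^{3/4}).
\end{equation}

Both estimates use one family of disjoint curves. For $0\leq t\leq k+1$ and
$r=\mathrm{e}^{\pi t}$, let $\Gamma_t$ consist of the following $2k-1$ pieces:
\begin{itemize}
\item the segment $\re\zeta_1=r$ across $S_1$, on which we put $s=1$;
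\item for $1\leq j<k$, the small semicircle in $\mathbb{H}$ joining the point
$\zeta_j=r$ to the point $\zeta_{j+1}=-r$, on which we put $s=j$;
\item for $2\leq j\leq k$, the semicircle $|\zeta_j|=r$ in $S_j$, on which we put
$s=j+\pi^{-1}\arg\zeta_j\in[j-1,j]$.
\end{itemize}
On pieces of the third kind $t+is$ is a conformal coordinate. A piece of the second
kind has ends $w_j-\ell_j/(1+\mathrm{e}^r)$ and $w_j+\ell_{j+1}/(1+\mathrm{e}^r)$. Hence, in the
coordinate $\zeta_1$ or $\log(w-w_j)$, a piece of the first or second kind is a fixed
curve that crosses a strip of width $\pi$ at an angle bounded away from zero. As $t$
grows, it is translated along that strip with speed at least $\mathrm{e}^{\pi t}$.

For a continuous function $U$ on $\Sigma$ with $U-\re x$ bounded, let
\begin{equation}
\mathcal{E}(U)=\iint_{\mathbb{H}}|\nabla(U-\re w)|^2
+\sum_j\iint_{S_j}|\nabla U|^2 .
\end{equation}
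By (\ref{area}) with $\eta=0$, $\mathcal{E}(\re x)=\pi c$. This is the minimum of
$\mathcal{E}$. Indeed, the first variation vanishes by Green's formula, since $\re x$
and $\re w$ are harmonic with zero normal derivative on $\partial\Sigma$ and
$\partial\mathbb{H}$ respectively, and $P'=O(w^{-2})$. As a trial function take
\begin{equation}
U=\min\{\ln|1+s+it|,\ \Lambda\}\quad\text{on }\Gamma_t ,
\end{equation}
and $U=\Lambda$ in the parts of the strips and small half-discs beyond
$\Gamma_{k+1}$. The pieces of the third kind contribute at most the energy of the
logarithm on a quarter annulus with radii $1$ and $k+1$, which is $\pi\Lambda/2$.
The other pieces contribute at most $C\sum_jj^{-2}\int_0^\infty \mathrm{e}^{-\pi t}dt=O(1)$.

It remains to extend $U$. Put $U=w_1$ in the rest of $S_1$. In each half-disc
$|\zeta_j|<1$ of the other strips, extend $U$ with Lipschitz constant $O(\ell_j)$ in
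$\zeta_j$. Now $U-\re w$ is prescribed on the boundary of the remaining part of
$\mathbb{H}$, between $w_0$ and $w_k$. It has Lipschitz constant $O(1)$ and size
$O(\ell_j)$ near $I_j$. Extend it with Lipschitz constant $O(1)$, so that it vanishes
outside the $C\ell_j$-neighborhoods of the $I_j$. These extensions cost
$O(\sum\ell_j^2)=O(1)$, and the first estimate in (\ref{two}) follows.

For the second, measure lengths and areas in the $x$ plane. By (\ref{area}) and
$|\phi'|^2\leq2+2|P'|^2$, the strips and the $C\ell_j$-neighborhoods of the $I_j$
have total area $O(\Lambda)$. Each of the following sets therefore has diameter
$O(\sqrt\Lambda)$.
\begin{enumerate}
\item[(i)] Every disc $|\zeta_j|\leq1$. This follows from the mean value inequality
for $|dx/d\zeta_j|^2$ in $|\zeta_j|<2$.
\item[(ii)] Some segment $\re\zeta_1=\text{const}\in(-1,1)$ across $S_1$, by the
Cauchy--Schwarz inequality.
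\item[(iii)] Some $\Gamma_t$ with $t<k$. For each piece,
$\int_0^k(\text{length})^2dt$ is at most $C$ times the area swept. For the whole
curve this integral is therefore $O(k\Lambda)$.
\item[(iv)] Some radial segment $s=\text{const}$, $0\leq t\leq k$, in $S_j$, for at
least three quarters of the $j\in(k/2,k]$. That many strips have area
$O(\Lambda/k)$, and the mean squared length of the segments is at most $k$ times the
area.
\end{enumerate}
Further, $\int_{\mathbb{R}}P^2dw=0$ by Cauchy's theorem, and
$0\leq\im P\leq\sqrt{2c}$ on $\mathbb{R}$. Thus
\begin{equation}
\int_{\mathbb{R}}(\re P)^2dw=\int_{\mathbb{R}}(\im P)^2dw\leq\pi c\sqrt{2c}
=O(\Lambda^{3/2}).
\end{equation}
The segment $-1\leq\zeta_j\leq1$ is a fixed fraction of $I_j$. So for $j=1$, and for
at least three quarters of the $j\in(k/2,k]$, it contains a point with
$\re x=w+O(\Lambda^{3/4})$.

The lower edge of $S_1$ is the interval $(z_0,z_1)$. Starting from the point with
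$j=1$ and moving through (i) and (ii), we reach this edge at $x=O(\Lambda^{3/4})$.
Now choose $j>k/2$ for which both such a point and the segment (iv) exist. There
$w=\Lambda+O(1)$. Moving through (i), (iv) and (iii), we reach the same edge at
$x=\Lambda+O(\Lambda^{3/4})$. This proves (\ref{two}) and completes the proof of
(B). For large $k$ these states have $\gamma$ outside the range of the constituent
ratios, as the proton does. So even in that situation no bound
$\sigma\geq\text{const}\cdot\delta$ holds uniformly in $k$.

Finally, consider polarized deep inelastic scattering, which motivated \cite{fat}.
By the Wigner--Eckart theorem
$\langle\mathbf{J}_a\rangle=p_a\langle\mathbf{J}\rangle$, where $\sum p_a=1$ and
$\sum\gamma_ap_a=\gamma$. The mean spins are thus parallel. The spin fractions $p_a$
still constrain $\sigma$, by the commutator method of \cite{lee,dgm}. Write
$\sigma^2=M_{1/2}+M_{3/2}$ according to the spin of the final state. The
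Clebsch--Gordan coefficients give
\[
\langle\mu_-\mu_+\rangle=3M_{3/2},\qquad
\langle\mu_+\mu_-\rangle=\gamma^2+4M_{1/2}+M_{3/2},
\]
and $[\mu_+,\mu_-]=2\sum\gamma_a^2J_{az}$ then yields
\begin{equation}\label{sum}
\sigma^2=\frac12\Big(\gamma^2-\sum_a\gamma_a^2p_a\Big)+3M_{1/2}.
\end{equation}
Take three quarks with arbitrary orbital motion. The ratios are $4$ and $-2$ for the
spins, whose fractions are $\Delta u$ and $\Delta d$, and $2$ and $-1$ for the
orbits. The orbital fractions drop out of
$\sum(\gamma_a-2)(\gamma_a+1)p_a=10\Delta u+4\Delta d$. With $\gamma=6$ one obtains
\begin{equation}\label{three}
\sigma^2\geq14-\tfrac72(\Delta u+\Delta d)-\tfrac32(\Delta u-\Delta d).
\end{equation}
The SU(6) state gives equality, with $\sigma^2=8$. If the constituent fractions are
identified with the measured ones, $\Delta u+\Delta d\simeq\frac13$ and
$\Delta u-\Delta d\simeq1.27$ \cite{bass}, then $\sigma^2>10.9$ and
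$\theta>47^\circ$. A three-quark proton with the observed spin content is thus
further from parallelism than the SU(6) one.

The sum rule also limits how far (\ref{number}) can be improved. Couple spin 2 at
ratio $4$ and spin 3/2 at ratio $2$ to total spin 1/2, with all other spins zero.
The fractions are $2$ and $-1$, and $M_{1/2}=0$, so $\gamma=6$ and $\sigma^2=4$. For
the ratios (\ref{list}) the least angle compatible with the measured moment
therefore lies between $11^\circ$ and $34^\circ$. Its exact value is not determined
here, since (\ref{B}) is sharp only as $k\to\infty$.

\end{document}
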